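\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\A{{\mathcal N}}

\begin{document}

\title[Decouplings via the X-ray transform]{Decouplings for hypersurfaces with nonzero Gaussian curvature via the X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in all dimensions, of the $l^p$ decoupling theorem of Bourgain and Demeter for compact $C^2$ hypersurfaces with nonzero Gaussian curvature. Its geometric input is the classical X-ray estimate of Drury and Christ, which we prove using H\"older's inequality and one change of variables.

The argument uses no multilinear Kakeya or restriction estimate, no Bourgain--Guth decomposition and no induction on the dimension.
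\end{abstract}
\maketitle

\section{Statements of results}

Throughout the paper $n\ge 2$, and $S\subset\R^n$ is a compact $C^2$ hypersurface, possibly with boundary, whose Gaussian curvature vanishes nowhere. The principal curvatures may have different signs.

We write $\A_\delta$ for the set of points within distance $\delta\le 1$ from $S$, and we cover it with a finitely overlapping family $\P_\delta$ of rectangular boxes $\theta$ with dimensions $\sim\delta^{1/2}\times\ldots\times\delta^{1/2}\times\delta$. As usual the boxes are tangent to $S$, in the sense that they lie within $O(\delta)$ from $S$ (or from a slightly larger hypersurface, if $S$ has boundary). By comparing volumes, each ball of radius $\delta^{1/2}$ meets $O(1)$ of them.

The {\em spectrum} of a function is the support of its Fourier transform. For a parallelepiped $R$ we call $P_R$ the Fourier multiplier with symbol $1_R$, and we put $f_\theta=P_\theta f$. Implicit constants may depend on $n$, $p$, $S$, the constants describing the cover, and the number $\Lambda$ introduced below. They never depend on the scales or on the functions.

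Our aim is a simple proof of the following result, the main theorem (Theorem 1.1) of Bourgain and Demeter's paper \cite{BD2}.

\begin{theorem}
\label{main}
Let $\frac{2(n+1)}{n-1}\le p<\infty$ and $\epsilon>0$. Each $f\in L^p(\R^n)$ with spectrum in $\A_\delta$ satisfies
$$\|f\|_p\lesssim_\epsilon\delta^{\frac np-\frac{n-1}2-\epsilon}\Big(\sum_{\theta\in\P_\delta}\|f_\theta\|_p^p\Big)^{1/p}.$$
\end{theorem}

The proof in \cite{BD2} first reduces matters to quadrics. It then compares the linear decoupling with a multilinear one by the method of Bourgain and Guth \cite{BG}. This requires an induction on $n$ and a study of hyperplane sections, whose curvature may degenerate. The multilinear decoupling is estimated by the iteration from \cite{BD1}, which rests on the theorem of Bennett, Carbery and Tao \cite{BCT}. The later treatments \cite{GZ} and \cite{GOZZ}, and \cite{BD3} in the elliptic case, streamline this proof. They retain the Bourgain--Guth argument, the lower dimensional decouplings and an input of multilinear Kakeya type.

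Other proofs are available in low dimensions. See \cite{Li}, \cite{GLYZ} and \cite{GMW} for the parabola, and \cite{DW} for paraboloids in $\R^3$. The closest in spirit to ours is the short linear argument of Oh \cite{Oh}. It derives the $l^p$ decoupling for paraboloids in $\R^{2m-1}$ from the restriction conjecture in $\R^m$, and in particular the case $n=3$ from the planar restriction theorem.
\bigskip

We will work directly with a class of graphs that is invariant under parabolic rescaling. Let $d=n-1$ and $Q=[-\frac12,\frac12]^d$. Points in space are written $x=(y,t)$ and frequencies are written $(\xi,\tau)$, with $y,\xi\in\R^d$. For $\Lambda\ge1$, let $\F_\Lambda$ consist of the $C^1$ functions $\phi:Q\to\R$ with $\nabla\phi(0)=0$ and
\begin{equation}
\label{bilip}
\Lambda^{-1}|\xi-\xi'|\le|\nabla\phi(\xi)-\nabla\phi(\xi')|\le\Lambda|\xi-\xi'|,\qquad \xi,\xi'\in Q.
\end{equation}

The letters $M,N$ stand for numbers in $\{1,2,4,\ldots\}$, and $\Q_N$ is the subdivision of $Q$ into $N^d$ closed cubes of side $1/N$. Given $\phi\in\F_\Lambda$ and $K\in\Q_N$ with center $c_K$, define
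$$\ell_K(\xi)=\phi(c_K)+\nabla\phi(c_K)\cdot(\xi-c_K),$$
$$\Theta_K=\{(\xi,\tau):\;\xi\in K,\;|\tau-\ell_K(\xi)|\le d\Lambda N^{-2}\}.$$
The upper bound in \eqref{bilip} gives
\begin{equation}
\label{taylor}
|\phi-\ell_K|\le\tfrac18d\Lambda N^{-2}\quad\text{on }K.
\end{equation}

\begin{theorem}
\label{graph}
Let $\frac{2(n+1)}{n-1}\le p<\infty$ and $\epsilon>0$. If $\phi\in\F_\Lambda$ and each $f_K\in L^p(\R^n)$ has spectrum in $\Theta_K$, then
$$\Big\|\sum_{K\in\Q_N}f_K\Big\|_p\lesssim_\epsilon N^{d-\frac{2n}p+\epsilon}\Big(\sum_{K\in\Q_N}\|f_K\|_p^p\Big)^{1/p},$$
uniformly in $\phi$.
\end{theorem}

Condition \eqref{bilip} does not require the Hessian to be continuous, so these graphs are somewhat more general than the ones in Theorem \ref{main}. Theorem \ref{graph} is proved in Section \ref{sec:graph}, and Theorem \ref{main} follows in Section \ref{sec:main} by a partition of unity.
\bigskip

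The iteration that we use is due to Bourgain and Demeter, see \cite{BD1}, \cite{BD3} and Section 5 of \cite{BD2}. It combines a Kakeya type estimate with H\"older's inequality, $L^2$ orthogonality and parabolic rescaling. As in \cite{GZ}, we define the decoupling constant on all of $\R^n$, without weights. The point that appears to be new is that for $l^p$ decouplings the iteration can be run on the {\em linear} square function, because the Kakeya type estimate it then calls for is exactly the X-ray estimate of Drury \cite{Dr} and Christ \cite{Ch}. We do not reprove the $l^2$ decouplings for quadrics and curves that also appear in \cite{BD2}. Section \ref{sec:l2} explains where $l^p$ is used.

Apart from the theorems of Plancherel and Riesz--Thorin, we quote only two facts. The first is Bernstein's inequality on the line: if $u\in L^q(\R)$, $q\ge1$, has spectrum in an interval of length $O(1)$, then $\|u\|_\infty\lesssim\|u\|_q$. The second is the theorem of M. Riesz: for $1<s<\infty$, the operators $P_R$ are bounded on $L^s(\R^n)$, uniformly over all parallelepipeds $R$.

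\section{$l^p$ decouplings for graphs}
\label{sec:graph}

The proof of Theorem \ref{graph} has two parts. We first compare the square functions at two scales, and then we feed this comparison into a bootstrapping argument. Until the last paragraph of the section we take
$$p=\frac{2(n+1)}{n-1}=\frac{2(d+2)}d,\qquad q=\frac{2(d+2)}{d+1}.$$
These exponents satisfy
\begin{equation}
\label{exps}
\frac2q=\frac12+\frac1p,\qquad d\Big(1-\frac2q\Big)=d\Big(\frac12-\frac1p\Big)=d-\frac{2n}p=\frac2p.
\end{equation}

\subsection{Square functions at two scales}

Fix $\phi$, $N$ and the functions $f_K$ as in Theorem \ref{graph}, and let $f=\sum_Kf_K$. For $M\le N$ and $J\in\Q_M$ let $f_J=\sum_{K\subset J}f_K$, and define
$$G_M=\Big(\sum_{J\in\Q_M}|f_J|^2\Big)^{1/2},$$
$$A(M)=\|G_M\|_p,\qquad B(M)=\Big(M^2\sum_{J\in\Q_M}\|f_J\|_p^p\Big)^{1/p}.$$
By \eqref{exps}, our goal is the bound $\|f\|_p\lesssim_\epsilon N^\epsilon B(N)$. Since $\Q_M$ has $M^d$ elements, H\"older's inequality shows that
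\begin{equation}
\label{trivial}
\|f\|_p\le M^{d/2}A(M),\qquad A(M)\le B(M).
\end{equation}
The main step is the following improvement of the second inequality.

\begin{theorem}
\label{two}
If $M^2\le N$, then
$$A(M)^2\lesssim A(M^2)B(M).$$
\end{theorem}

\begin{remark}
The numerology is as follows. On a ball of radius $M^2$, the X-ray estimate bounds the $L^p$ norm of $G_M$ by the $L^q$ norms of the functions $f_J$. By \eqref{exps}, $L^q$ lies halfway between $L^2$ and $L^p$. The $L^p$ half produces $B(M)$. In the $L^2$ half, orthogonality lets us pass to cubes of side $M^{-2}$ at no cost, and this produces $A(M^2)$.
\end{remark}

We begin with the X-ray estimate of \cite{Dr} and \cite{Ch}, in dual form. It is also known as a Strichartz estimate for the kinetic transport equation, see \cite{KT} and the account in Section 2 of \cite{GL}. The proof below combines Drury's parametrization of a line by two of its points with the one dimensional inequality \eqref{carlson}. The latter is a case of the reverse Hardy--Littlewood--Sobolev inequality \cite{DZ}. We obtain it by the standard argument for Carlson's inequality \cite{Ca}, in the spirit of \cite{CDDFH}.

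\begin{lemma}
\label{xray}
For each measurable $g:\R^d\times\R^d\to[0,\infty)$ we have
$$\Big\|\int_{\R^d}g(y-tv,v)\,dv\Big\|_{L^{p/2}(dy\,dt)}\lesssim\|g\|_{q/2}.$$
\end{lemma}

\begin{proof}
Let $r=\frac{d+2}2$. The exponents dual to $p/2$ and $q/2$ are $r$ and $2r$. So it is enough to show that
\begin{equation}
\label{dual}
\iint\Big(\int_\R h(y+tv,t)\,dt\Big)^{2r}dy\,dv\lesssim\Big(\int_{\R^n}h^r\Big)^2
\end{equation}
for bounded, compactly supported Borel functions $h\ge0$. We claim that each such function $u$ on $\R$ satisfies
\begin{equation}
\label{carlson}
\Big(\int u\Big)^{2r}\lesssim\iint|s-t|^du(s)^ru(t)^r\,ds\,dt.
\end{equation}
Call the right hand side $b$ and let $a=\int u^r$. We may assume $a,b>0$. As $2(r-1)=d$, H\"older's inequality gives for each $s\in\R$ and $\lambda>0$
\begin{align*}
\Big(\int u\Big)^r&\le\Big(\int\frac{dt}{(\lambda+|s-t|)^2}\Big)^{r-1}\int(\lambda+|s-t|)^du(t)^r\,dt\\
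&\lesssim\lambda^{d/2}a+\lambda^{-d/2}\int|s-t|^du(t)^r\,dt.
\end{align*}
Averaging with respect to the probability measure $a^{-1}u(s)^rds$, we find that $(\int u)^r\lesssim\lambda^{d/2}a+\lambda^{-d/2}b/a$. The choice $\lambda^{d/2}=b^{1/2}/a$ proves \eqref{carlson}.

Now apply \eqref{carlson} to $u(t)=h(y+tv,t)$ and integrate in $y$ and $v$. For $s\ne t$ the map $(y,v)\mapsto(y+sv,y+tv)$ has Jacobian $|s-t|^d$, and thus
$$\iint|s-t|^dh(y+sv,s)^rh(y+tv,t)^r\,dy\,dv=\int h(y,s)^rdy\int h(y,t)^rdy.$$
Integration in $s$ and $t$ gives \eqref{dual}.
\end{proof}

Next we turn this into an estimate for square functions.

\begin{proposition}
\label{square}
Let $v_J\in\R^d$ be finitely many points at mutual distances $\gtrsim M^{-1}$. For each $J$, let $F_J$ be a Schwartz function with spectrum in a translate of
$$\{(\xi,\tau):\;|\xi|\lesssim M,\;|\tau+v_J\cdot\xi|\lesssim1\}.$$
Then
\begin{equation}
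\label{sq}
\int_{\R^n}\Big(\sum_J|F_J|^2\Big)^{p/2}\lesssim\Big(\sum_J\|F_J\|_2^2\Big)^{p/4}\Big(M^2\sum_J\|F_J\|_p^p\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Choose pairwise disjoint balls $V_J$ of radius $\sim M^{-1}$ centered at the points $v_J$. Define
$$g(y,v)=\sup_{t\in\R}|F_J(y+tv,t)|^2\quad\text{for }v\in V_J,$$
and $g(y,v)=0$ if $v$ lies in none of the balls. Then $|F_J(y,t)|^2\le g(y-tv,v)$ for all $v\in V_J$, so
\begin{equation}
\label{pointwise}
\sum_J|F_J(y,t)|^2\lesssim M^d\int g(y-tv,v)\,dv.
\end{equation}

Let $v\in V_J$. On the spectrum of $F_J$ the quantity $\tau+v\cdot\xi$ stays in an interval of length $O(1)$, because $\xi$ varies by $O(M)$ and $|v-v_J|\lesssim M^{-1}$. By Fourier inversion, this interval contains the spectrum of $t\mapsto F_J(y+tv,t)$. Bernstein's inequality gives
$$g(y,v)^{q/2}\lesssim\int_\R|F_J(y+tv,t)|^q\,dt,$$
and after integrating in $y$ and $v$ we get
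\begin{equation}
\label{gnorm}
\iint g^{q/2}\lesssim M^{-d}\sum_J\|F_J\|_q^q.
\end{equation}

We combine \eqref{pointwise}, Lemma \ref{xray} and \eqref{gnorm}, and then use \eqref{exps} and H\"older's inequality in the pair of variables $(J,x)$:
\begin{align*}
\Big\|\sum_J|F_J|^2\Big\|_{p/2}&\lesssim M^{d(1-\frac2q)}\Big(\sum_J\|F_J\|_q^q\Big)^{2/q}\\
&\le M^{2/p}\Big(\sum_J\|F_J\|_2^2\Big)^{1/2}\Big(\sum_J\|F_J\|_p^p\Big)^{1/p}.
\end{align*}
Raising this to the power $p/2$ gives \eqref{sq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix a nonzero Schwartz function $\psi$ on $\R^n$ with spectrum in the unit ball. Given $z\in\R^n$, define for each cube $I$ in $\Q_M$ or in $\Q_{M^2}$
$$F_I(x)=\psi(x)f_I(z+M^2x).$$
This is a Schwartz function, since $f_I$ lies in $L^p$ and has compact spectrum. Its spectrum lies within distance $1$ from the spectrum of $f_I$ dilated by $M^2$.

Let $J\in\Q_M$. Applying \eqref{taylor} at the scales $N$ and $M$, we see that $\xi\in J$ and $|\tau-\ell_J(\xi)|\lesssim M^{-2}$ on the spectrum of $f_J$. By \eqref{bilip}, the points $v_J=-\nabla\phi(c_J)$ have size $O(1)$ and are $(\Lambda M)^{-1}$-separated. Hence the family $(F_J)_{J\in\Q_M}$ satisfies the hypotheses of Proposition \ref{square}.

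For $I\in\Q_{M^2}$, the spectrum of $F_I$ lies above the $1$-neighborhood of the unit cube $M^2I$. These neighborhoods have bounded overlap. The theorem of Plancherel, followed by H\"older's inequality, gives
\begin{align*}
\sum_{J\in\Q_M}\|F_J\|_2^2\lesssim\sum_{I\in\Q_{M^2}}\|F_I\|_2^2&=\int|\psi(x)|^2G_{M^2}(z+M^2x)^2\,dx\\
&\lesssim\Big(\int|\psi(x)|^2G_{M^2}(z+M^2x)^p\,dx\Big)^{2/p}.
\end{align*}
Inserting this into \eqref{sq}, we obtain for each $z$
\begin{multline*}
\int|\psi(x)|^pG_M(z+M^2x)^p\,dx\lesssim\Big(\int|\psi(x)|^2G_{M^2}(z+M^2x)^p\,dx\Big)^{1/2}\\
\times\Big(M^2\sum_{J\in\Q_M}\int|\psi(x)|^p|f_J(z+M^2x)|^p\,dx\Big)^{1/2}.
\end{multline*}
Integrate over $z\in\R^n$. By Cauchy--Schwarz and Fubini, the result is $A(M)^p\lesssim A(M^2)^{p/2}B(M)^{p/2}$.
\end{proof}

\subsection{The bootstrapping argument}

Let $D(N)$ be the best constant in the inequality $\|f\|_p\le D(N)B(N)$, over all $\phi\in\F_\Lambda$ and all families $(f_K)_{K\in\Q_N}$ as above. By \eqref{trivial} we have $D(N)\le N^{d/2}$.

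We first record the effect of parabolic rescaling. Let $M\le N$ and $J\in\Q_M$. The function
$$\phi_J(\xi)=M^2(\phi-\ell_J)(c_J+M^{-1}\xi)$$
belongs to $\F_\Lambda$, with the same $\Lambda$. The affine map
$$(\xi,\tau)\mapsto\big(M(\xi-c_J),\,M^2(\tau-\ell_J(\xi))\big)$$
takes the sets $\Theta_K$ with $K\subset J$ exactly onto the parallelepipeds associated with $\phi_J$ and $\Q_{N/M}$. An affine change of the frequency variables multiplies all $L^p$ norms by the same factor, so
$$\|f_J\|_p^p\le D(N/M)^p(N/M)^2\sum_{K\subset J}\|f_K\|_p^p.$$
Summation over $J$ gives
\begin{equation}
\label{rescale}
B(M)\le D(N/M)B(N).
\end{equation}

Fix $\epsilon>0$ and an integer $k\ge1$ with $\epsilon(k+2)\ge d+2$. We will show that for each $\gamma\ge\epsilon$
\begin{equation}
\label{improve}
D(N)\lesssim N^\gamma\text{ for all }N\quad\Longrightarrow\quad D(N)\lesssim N^{\gamma-2^{-k}}\text{ for all }N.
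\end{equation}
Here and in the next few lines the constants may depend on $\gamma$ and $k$.

Assume the first bound, and normalize the family so that $B(N)=N^{-\gamma}$. Then \eqref{rescale} gives $B(M)\lesssim M^{-\gamma}$ for all $M\le N$. We claim that for $0\le j\le k$
\begin{equation}
\label{iter}
A(M)\lesssim M^{-\gamma(j+2)/2}\quad\text{whenever }M^{2^j}\le N.
\end{equation}
For $j=0$ this follows from $A(M)\le B(M)$. If \eqref{iter} holds for $j$ and $M^{2^{j+1}}\le N$, then it applies to $M^2$, and Theorem \ref{two} gives
$$A(M)^2\lesssim A(M^2)B(M)\lesssim M^{-\gamma(j+2)}M^{-\gamma}.$$
This is \eqref{iter} for $j+1$.

Take the largest $M$ with $M^{2^k}\le N$, so that $M\sim N^{2^{-k}}$. By \eqref{trivial}, \eqref{iter} and the choice of $k$,
$$\|f\|_p\lesssim M^{\frac d2-\frac{\gamma(k+2)}2}\le M^{-1}\sim N^{\gamma-2^{-k}}B(N),$$
which proves \eqref{improve}. The gain $2^{-k}$ does not depend on $\gamma$. Starting from $\gamma=d/2$, finitely many applications of \eqref{improve} lead to $D(N)\lesssim_\epsilon N^\epsilon$. This is Theorem \ref{graph} at the critical exponent.
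\bigskip

Finally, let $\frac{2(n+1)}{n-1}<p<\infty$, and consider the linear operator
$$(g_K)_{K\in\Q_N}\mapsto\sum_KP_{\Theta_K}g_K$$
from $l^s(L^s)$ to $L^s$. For $s=\frac{2(n+1)}{n-1}$ its norm is $\lesssim_\epsilon N^{d-\frac{2n}s+\epsilon}$, by the critical case and the theorem of M. Riesz. The same bound holds for $s=\max(p,\frac{d+2}\epsilon)$, since there the triangle inequality and H\"older's inequality already give $O_s(N^{d-\frac ds})$. By Riesz--Thorin the bound holds for $s=p$. Taking $g_K=f_K$ proves Theorem \ref{graph}.

\section{The proof of Theorem \ref{main}}
\label{sec:main}

We start with an observation that takes care of the overlaps between the boxes. If $g\in L^p$ has spectrum in a union of parallelepipeds $R_1,\ldots,R_m$, then\footnote{For $g\in L^2$ this is an identity between symbols. In general, the difference of the two sides is an $L^p$ function with spectrum in finitely many hyperplanes. Such a function vanishes, because a smooth Fourier cutoff to the $\eta$-neighborhood of a hyperplane tends strongly to zero on $L^p$, $1<p<\infty$, as $\eta\to0$.}
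\begin{equation}
\label{split}
g=\sum_{j=1}^m\Big(\prod_{i<j}(\mathrm{Id}-P_{R_i})\Big)P_{R_j}g.
\end{equation}
Hence, by the theorem of M. Riesz,
\begin{equation}
\label{overlap}
\|g\|_p\lesssim_m\sum_{j=1}^m\|P_{R_j}g\|_p.
\end{equation}
This proves Theorem \ref{main} for $\delta\sim1$, so we may assume that $\delta$ is small.

After a rigid motion that takes a given point of $S$ to the origin, the part of $S$ near that point lies in the graph of a $C^2$ function $\phi$ with $\nabla\phi(0)=0$. The Hessian $H=\nabla^2\phi(0)$ is invertible, since the Gaussian curvature is nonzero. On a small cube centered at the origin we have $\|\nabla^2\phi-H\|\le\frac12\|H^{-1}\|^{-1}$, and integration along segments shows that $\nabla\phi$ is bi-Lipschitz there. After a dilation we thus have $\phi\in\F_\Lambda$ for some $\Lambda$. In these coordinates, a small ball $U$ about the origin satisfies
\begin{equation}
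\label{chart}
\A_\delta\cap U\subset\{(\xi,\tau):\;\xi\in Q,\;|\tau-\phi(\xi)|\le C\delta\}
\end{equation}
for all small $\delta$.

Finitely many such balls cover $S$. Take a smooth partition of unity on a neighborhood of $S$, subordinate to these balls and independent of $\delta$. The associated Fourier multipliers are bounded on $L^p$ and commute with each $P_\theta$. We may therefore assume that the spectrum of $f$ lies in one set $\A_\delta\cap U$.

Choose $N\sim\delta^{-1/2}$ with $C\delta\le\frac12N^{-2}$. By \eqref{taylor} and \eqref{chart}, the parallelepipeds $\Theta_K$ with $K\in\Q_N$ cover the spectrum of $f$. Their interiors are disjoint, so \eqref{split} reads $f=\sum_Kf_K$, with $f_K=P_{\Theta_K}f$.

Each $\Theta_K$ has diameter $O(\delta^{1/2})$, so it meets $O(1)$ boxes $\theta\in\P_\delta$, and these boxes cover the spectrum of $f_K$. By \eqref{overlap},
$$\|f_K\|_p\lesssim\sum_{\theta\cap\Theta_K\ne\emptyset}\|P_{\Theta_K}f_\theta\|_p\lesssim\sum_{\theta\cap\Theta_K\ne\emptyset}\|f_\theta\|_p.$$
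Likewise each $\theta$ meets $O(1)$ of the sets $\Theta_K$. It follows that
$$\sum_{K\in\Q_N}\|f_K\|_p^p\lesssim\sum_{\theta\in\P_\delta}\|f_\theta\|_p^p.$$
Since $N^{d-\frac{2n}p}\sim\delta^{\frac np-\frac{n-1}2}$, Theorem \ref{main} now follows from Theorem \ref{graph}.

\section{$l^p$ versus $l^2$ decouplings}
\label{sec:l2}

A simple example shows why the argument can do without transversality, and why it is tied to $l^p$. Let $p=\frac{2(d+2)}d$, and test \eqref{sq} with the single wave packet $F(y,t)=\psi(My,t)$. Both sides are $\sim M^{-d}$.

To reach an $l^2$ decoupling by the same route, one would need \eqref{sq} with the last factor replaced by $(\sum_J\|F_J\|_p^2)^{p/4}$. For our example the right hand side would then be $\sim M^{-d-1}$, so that inequality is false. The multilinear estimates in \cite{BD1} and \cite{BD2} exclude the example by requiring $n$ transverse directions. For $l^p$ decouplings there is no need to exclude it, because it is paid for exactly by the factor $M^2$ in $B(M)$, which is part of the inequality to be proved.

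Some limitation of this kind is unavoidable. Our proof uses curvature only through \eqref{bilip} and so it cannot see the signature of the Hessian, while the elliptic $l^2$ decoupling of \cite{BD1} fails for the hyperbolic paraboloid.

\end{document}
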